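# Collapse of Superradiant Hidden Photon Clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hidden photon whose mass comes from a heavy Higgs field has an attractive self-interaction, which limits its superradiant growth around a rotating black hole. The growth is usually thought to end near symmetry restoration, or earlier through vector emission if the gravitational coupling $\alpha$ is small. We show that for $\alpha\ll1$ the cloud loses its equilibrium before either happens. Its critical mass is smaller than the usual limit by a factor of order $\alpha^2$, and we enclose the coefficient between two bounds that differ by 2.4%. We also obtain the emission rate in closed form. At fixed cloud mass it scales as $\alpha^{16}$ rather than the $\alpha^6$ assumed so far, and it cannot halt the growth. The critical mass agrees, without a fit, with the peak energies in published simulations.

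## I. Introduction

A vector boson of mass $\mu$ forms bound states around a Kerr black hole of mass $M_{\rm BH}$ and dimensionless spin $\tilde a$, and some of them grow by superradiance. For $\alpha\equiv GM_{\rm BH}\mu\ll1$ the fastest one is a circularly polarized $1s$ state [1],

$$
\vec A\simeq\mathcal A\,e^{-\alpha\mu r}(\cos\mu t,\ \sin\mu t,\ 0),\qquad M_{\rm cloud}\simeq\frac{\pi\mathcal A^2}{\alpha^3\mu},\qquad \Gamma\simeq4\tilde a\alpha^6\mu ,\tag{1}
$$

where $\Gamma$ is the growth rate of $M_{\rm cloud}$.

Suppose that $\mu$ is generated by a Higgs field with gauge coupling $g$ and radial mass $\mu_\sigma\gg\mu$. Fukuda and Nakayama [2] integrated out the radial mode. In the signature $(-+++)$ their effective theory gives

$$
\nabla_\mu F^{\mu\nu}=\mu^2\left(1-\frac{X}{X_{\max}}\right)A^\nu,\qquad X\equiv A_\mu A^\mu,\qquad X_{\max}\equiv\frac{\mu_\sigma^2}{2g^2}.\tag{2}
$$

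They bounded the cloud by $X\lesssim X_{\max}$, that is, $M_{\rm cloud}\lesssim\pi X_{\max}/(\alpha^3\mu)$. They estimated the loss by vector emission as $C\mu_\sigma^2/g^2$ and left the constant $C$ undetermined.

Later work builds on these two estimates. East [3] simulated the Abelian Higgs model at $\alpha=0.3$ and $0.4$ and found that vortex strings form and disrupt the cloud. Using a luminosity proportional to $\alpha^6M_{\rm cloud}^3$, he expected emission to stop the growth first when $\alpha\lesssim0.1$. String production at $X\sim X_{\max}$ is the starting point of Refs. [4,5], and both effects enter recent gravitational-wave constraints [6,7]. In the weakly nonlinear regime, Ref. [6] also computed the frequency shift and Ref. [8] gave conditions for neglecting the interaction. Scattering by self-gravity was found to be unimportant for the dominant mode [9].

In this paper we determine where the growth ends for $\alpha\ll1$, treating the self-interaction nonperturbatively. There are two main results. First, the mode (1) continues to a stationary nonlinear cloud only up to the mass

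$$
M_{\rm crit}=n_c\,\frac{\mu_\sigma^2}{g^2\alpha\mu},\qquad 4.09\simeq\frac{\sqrt3}{8}\int Q^2d^3x\ \le\ n_c\ \le\ \frac{4\pi}{3}\simeq4.19 .\tag{3}
$$

Here $Q$ is the positive decaying solution of $\nabla^2Q-Q+Q^3=0$. At this mass $X/X_{\max}$ is only of order $\alpha^2$. Second, a cloud with central amplitude $\mathcal A$ emits vector bosons with the power

$$
P_{\rm rad}=\frac{279\pi^3}{8960\sqrt2}\,\frac{\alpha^4\mathcal A^6}{X_{\max}^2}.\tag{4}
$$

Collapse of a superradiant cloud, called a bosenova, was proposed for axions in Refs. [10,11]. In that case level mixing usually prevents it [12,13]. Variational estimates of the critical mass, with the same scaling as (3), are known for scalar $1s$ clouds around a point mass [14,15]. We prove that the estimate based on an exponential profile is an upper bound and supply a nearly equal lower bound. We also explain why the vector cloud, unlike the axion cloud, reaches this mass.

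All results are at leading order in $\alpha$ at fixed $\tilde a$. The reduction of (2) and the rates are derived by matched asymptotic expansions, while the inequalities for the reduced equation are exact. Section II sets up that equation. Section III treats the critical mass, the loss channels, the collapse and the spin loss. We conclude in Sec. IV, and the longer derivations are in two appendices.

## II. Nonlinear effects on the vector cloud

### A. Rough picture

The interaction in (2) changes the energy of a particle by about $\mu X/X_{\max}$, while its binding energy is only $\alpha^2\mu/2$. The cloud is therefore strongly deformed once $X\sim\alpha^2X_{\max}$. Since the force is attractive, there is no equilibrium much beyond this point.

The cloud gets there because it has no efficient way to lose particles. It occupies the lowest level, so two of its particles cannot scatter into a higher and a lower one. Moreover, $X$ is constant in time for the field (1), so the source of the third harmonic vanishes at leading order.

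### B. Nonrelativistic equation

We measure lengths in units of $(\alpha\mu)^{-1}$, define $\tau=\alpha^2\mu t$, and write

$$
\vec A=\alpha\sqrt{X_{\max}}\left(\vec\Psi e^{-i\mu t}+{\rm c.c.}\right).
$$

The time component is smaller by a factor $\alpha$. The terms of (2) proportional to $e^{-i\mu t}$ give

$$
i\partial_\tau\vec\Psi=H\vec\Psi-|\vec\Psi|^2\vec\Psi-\tfrac12(\vec\Psi\cdot\vec\Psi)\vec\Psi^*,\qquad H=-\tfrac12\nabla^2-\frac1r .\tag{5}
$$

The same polarization structure appears for vector oscillons [16]. We have dropped relativistic terms of relative order $\alpha^2$, and self-gravity, which is of relative order $M_{\rm cloud}/M_{\rm BH}\lesssim\alpha$.

Equation (5) conserves $n=\int|\vec\Psi|^2$, the total spin, and the energy $\mathcal E=T-V-U$, where

$$
T=\tfrac12\int|\nabla\vec\Psi|^2,\qquad V=\int\frac{|\vec\Psi|^2}{r},\qquad U=\int\left(\tfrac12|\vec\Psi|^4+\tfrac14|\vec\Psi\cdot\vec\Psi|^2\right).
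$$

Integrals are over $d^3x$ unless stated otherwise. The cloud mass is

$$
M_{\rm cloud}=\frac{2X_{\max}}{\alpha\mu}\,n=n\,\frac{\mu_\sigma^2}{g^2\alpha\mu}.\tag{6}
$$

Let $\vec e_\pm=(1,\pm i,0)/\sqrt2$. The nonlinear continuation of (1) is $\vec\Psi=u(r)e^{i\nu\tau}\vec e_+$ with

$$
(H+\nu)u=u^3,\qquad \nu>\tfrac12,\qquad \mathcal A^2=2\alpha^2u(0)^2X_{\max}.\tag{7}
$$

### C. Time evolution of the cloud

Energy is exchanged with the black hole at distances of order $GM_{\rm BH}$. There the nonlinear term is a relative correction of order $X/X_{\max}=O(\alpha^2)$. The field in this region is thus the linear solution matched to the central amplitude $\mathcal A$, and the extracted power is the same function of $\mathcal A$ as for a free field. From (1),

$$
\dot M_{\rm cloud}=P_{\rm SR}-P_{\rm rad},\qquad P_{\rm SR}=4\pi\tilde a\alpha^3\mathcal A^2 .\tag{8}
$$

Gravitational radiation is smaller than $P_{\rm SR}$ by a factor of order $\alpha^3M_{\rm cloud}/M_{\rm BH}$ [1]. The growth is slow on the dynamical time scale, since $\Gamma/(\alpha^2\mu)=4\tilde a\alpha^4$. We therefore use the adiabatic approximation, in which the cloud follows the solutions of (7).

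## III. End of superradiant growth

### A. Critical mass

We use two known facts.

(i) For each $\nu>1/2$ the functional

$$
J(w)=\frac{\langle w,(H+\nu)w\rangle^2}{\int w^4}
$$

has a positive, radially decreasing minimizer $u\in H^1$, which can be normalized to solve (7) [17]. This ground state is unique and nondegenerate [18]. It is continuous in $\nu$, because minimizers at nearby $\nu$ form a minimizing sequence and radial $H^1$ embeds compactly in $L^4$.

(ii) The sharp Gagliardo–Nirenberg inequality [19] reads

$$
\int|w|^4\le\frac{\rho}{8\pi}\,\|w\|\,\|\nabla w\|^3,\qquad \rho=\frac{32\pi}{3\sqrt3\int Q^2}.\tag{9}
$$

The known value $\int Q^2\simeq18.9$ [20] gives $\rho\simeq1.024$. Apart from the number 4.09, all our numerical bounds need only $\rho<1.03$. An exponential profile gives equality in (9) with $\rho$ replaced by 1. It also saturates the Coulomb inequality $\int|w|^2/r\le\|w\|\|\nabla w\|$. This is why the bounds below are so close.

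Define $\beta$, $y$ and $c$ for the exact solution by

$$
\int|\nabla u|^2=\beta^2n,\qquad\int\frac{u^2}{r}=(1-y)\beta n,\qquad\int u^4=\frac{c}{8\pi}n^2\beta^3 .
$$

The two inequalities say that $y\ge0$ and $c\le\rho$. Multiplying (7) by $u$, and using the virial identity $2T=V+3U$, we have

$$
\frac{\beta^2}{2}-(1-y)\beta+\nu=\frac1n\int u^4=\frac23\beta b,\qquad b\equiv\beta-1+y>0 .\tag{10}
$$

It follows that

$$
n=\frac{16\pi}{3}\frac{b}{c\beta^2},\qquad\nu=\frac{\beta^2}{6}+\frac{(1-y)\beta}{3},\qquad\frac{\mathcal E}{n}=\frac{\beta^2}{6}-\frac{2(1-y)\beta}{3}.\tag{11}
$$

Now compare $u$ with $w=e^{-\beta r}$ at the same $\beta$. By (10),

$$
\frac{\langle w,(H+\nu)w\rangle}{\|w\|^2}=\frac{\beta^2}{2}-\beta+\nu=\frac23\beta b\,\eta,\qquad\eta\equiv1-\frac{3y}{2b}.
$$

Since $H+\nu>0$, we have $0<\eta\le1$. The inequality $J(u)\le J(w)$ then gives

$$
\frac1\rho\le\frac1c\le\eta^2 .\tag{12}
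$$

We insert this in (11) and use $b\ge\beta-1$ and $b\eta^2\le b\eta=\beta-1-y/2$. This shows that $\beta>1$ and that, along the whole branch,

$$
\frac{n_0(\beta)}{\rho}\le n\le n_0(\beta),\qquad n_0(\beta)\equiv\frac{16\pi}{3}\,\frac{\beta-1}{\beta^2}.\tag{13}
$$

Equation (12) also gives $y\le\frac23(1-\rho^{-1/2})b<0.0098\,b$, and hence

$$
0\le y<\frac{\beta-1}{100}.\tag{14}
$$

By (11) and (14), $\beta\to1$ as $\nu\to1/2$, which is the hydrogenic limit, and $\beta\to\infty$ as $\nu\to\infty$. By continuity the branch passes through $\beta=2$, where $n_0$ takes its maximum $4\pi/3$. The largest value $n_c$ of $n$ therefore satisfies

$$
\frac{4\pi}{3\rho}\le n_c\le\frac{4\pi}{3}.
$$

Together with (6), this proves (3).

Under a dilation at fixed $n$, the second derivative of $\mathcal E$ is $2T-6U=n\beta(2-\beta-2y)$. It is negative for $\beta>2$, and such states are unstable to collapse [17]. We thus restrict attention to $\beta\le2$. For these states Appendix A shows that

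$$
\frac{n}{2\pi}\le u(0)^2<18.5 .\tag{15}
$$

The lower bound gives $P_{\rm SR}\ge\Gamma M_{\rm cloud}/2$, so the deformation of the cloud does not switch off superradiance. The upper bound gives $\mathcal A^2<37\alpha^2X_{\max}$, so for small $\alpha$ the Higgs field stays close to its vacuum value up to the critical mass.

### B. Vector boson emission

The lowest harmonic that can escape has frequency $3\mu$. Write $A^\mu=\mathcal A\,{\rm Re}\,W^\mu$, where $\vec W\simeq\vec e\,e^{-i\mu t}$ near the center and $\vec e=(1,i,0)$. The third harmonic of the current $\mu^2XA^\nu/X_{\max}$ is the real part of

$$
J^\nu=\frac{\mu^2\mathcal A^3}{4X_{\max}}\,(W_\lambda W^\lambda)\,W^\nu .\tag{16}
$$

Because $\vec e\cdot\vec e=0$, the source comes entirely from relativistic corrections. The emitted wave has momentum $\sqrt8\,\mu$, so we need these corrections at physical radii $r\sim\mu^{-1}$. In Appendix B we derive from the Proca equation on Kerr that

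$$
W_\lambda W^\lambda=\alpha^2\left(\frac13-\frac{1}{\mu^2r^2}\right)\sin^2\theta\;e^{2i(\varphi-\mu t)}+O(\alpha^3),\tag{17}
$$

up to polynomial terms that do not radiate. The term of order $\alpha$ vanishes, and the term of order $\alpha^2$ is independent of the spin. The power radiated by this source is (4).

While the cloud is still hydrogenic, (4) becomes

$$
P_{\rm rad}\simeq0.022\,\frac{\alpha^{16}}{G^3X_{\max}^2}\left(\frac{M_{\rm cloud}}{M_{\rm BH}}\right)^3 .\tag{18}
$$

This has ten more powers of $\alpha$ than the scaling used in Refs. [3,7]. For the deformed cloud, (4), (8) and (15) give

$$
\frac{P_{\rm rad}}{P_{\rm SR}}\simeq0.054\,\frac{\alpha}{\tilde a}\left(\frac{\mathcal A^2}{X_{\max}}\right)^2<75\,\frac{\alpha^5}{\tilde a}.\tag{19}
$$

Emission thus becomes less important as $\alpha$ decreases, and it cannot saturate the instability. The harmonics cause no loss at the horizon either. They have the same ratio of frequency to azimuthal number as the cloud, so they are superradiant too.

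### C. Transitions to other levels

Saturation by level mixing [12,13] needs a second, highly occupied level. Starting from vacuum fluctuations, this level must be amplified by a factor comparable to the particle number $N=M_{\rm crit}/\mu$. For example, $\ln N\simeq160$ for $\mu_\sigma/g=10^{12}$ GeV and $\mu=10^{-13}$ eV.

A fast instability could supply such a factor, and one candidate exists. The last term of (5) lowers the $1s$ state of opposite spin below the level of the cloud. Appendix A proves two statements for all ground states with $\beta\le3/2$. By (13), this part of the branch extends beyond $n=3.6$.

1. An energy barrier prevents small perturbations of any shape and polarization from causing collapse.
2. Two cloud particles cannot scatter into the lowered state and any other state, bound or free, while conserving energy and total angular momentum.

The remaining processes are slow, and we estimate them by power counting.

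*Superradiance of other levels.* The fastest competitor is the $2s$ state, with rate $\Gamma/8$. It gains only a factor of about $N^{1/8}$.

*Scattering with one particle absorbed by the hole.* The induced growth rate is a mixing probability of order $n^2$ times a horizon damping rate, which is at most of order $\alpha^6\mu$. Its integral over the history, with $dt\sim dn/(\Gamma n)$, is at most of order unity.

*Spin-flip scattering.* By statement 2 this can open only for $n>3.6$, during the last 0.16 e-folds of growth. Equation (5) conserves spin, so the matrix element is a relativistic correction of order $\alpha^4\mu$. The rate into the continuum is then of order $(\alpha^4\mu)^2/(\alpha^2\mu)\sim\Gamma$. Crossing a discrete resonance gives an exponent of order $(\alpha^4\mu)^2/(\alpha^2\mu\Gamma)\sim1$.

The induced exponents grow neither with $1/\alpha$ nor with $\ln N$. Hence for large $\ln N$ the other levels are still nearly empty when $n$ reaches $n_c$. We have not computed the coefficients of these exponents.

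### D. Collapse

Beyond $n_c$ there is no ground state to follow. A sufficient condition for collapse comes from the virial argument of Ref. [21]. Let $\epsilon=\mathcal E/n$ and $\beta^2=2T/n$ for an arbitrary solution of (5) with finite $\langle r^2\rangle$. Using $V\le\beta n$,

$$
\frac{d^2\langle r^2\rangle}{d\tau^2}=\frac2n\,(3\mathcal E-T+2V)\le6\epsilon-\beta^2+4\beta\le6\left(\epsilon+\frac23\right).\tag{20}
$$

Any configuration with $\epsilon<-2/3$ therefore becomes singular in finite time.

The critical cloud almost meets this condition. If $n\ge4\pi/(3\rho)$ and $\beta\le2$, then (13) requires $\beta>1.7$. Multiplying $u$ by $\sqrt{1+\delta}$ and using (10) and (11) gives

$$
\epsilon+\frac23=\frac{(2-\beta)^2}{6}+\frac23y\beta-\frac{\delta}{3}\beta b .
$$

This is negative for $\delta>(2-\beta)^2/(2\beta b)+2y/b$, and the right-hand side is below 0.06. An excess of 6% in mass is enough to force collapse.

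One can also dispense with adiabaticity if superradiance is modeled by a uniform gain $i\gamma\vec\Psi/2$, $\gamma>0$, on the right-hand side of (5). The field $\vec\Psi/\sqrt n$ then obeys (5) with a growing coupling, so (20) still holds. Since $H\ge-1/2$,

$$
\frac{d\epsilon}{d\tau}=-\gamma\frac Un\le\gamma\left(\epsilon+\frac12\right).
$$

A hydrogenic seed of any size has $\epsilon=-1/2-n/(16\pi)<-1/2$. If the solution existed for all time, $\epsilon$ would tend to $-\infty$, contradicting (20). In this model no mixing or ionization contained in (5) can avert the collapse.

The singularity signals the breakdown of (5) when the core shrinks to a size $\mu^{-1}$. Strings may form at that stage, but the energy available to them is only about $M_{\rm crit}$.

### E. Spin loss of black hole

Lowering the spin by $\Delta\tilde a$ requires a cloud of mass $\Delta\tilde a\,\alpha M_{\rm BH}$. By (3), this is achieved in one uninterrupted stage of growth when

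$$
\frac{\mu_\sigma}{g}>\left(\frac{8\pi\Delta\tilde a}{n_c}\right)^{1/2}\alpha^{3/2}M_{\rm Pl}\simeq2.5\,\sqrt{\Delta\tilde a}\;\alpha^{3/2}M_{\rm Pl},\tag{21}
$$

where $M_{\rm Pl}=(8\pi G)^{-1/2}$. This replaces the scale $\alpha^{5/2}M_{\rm Pl}$ of Ref. [2].

Below this scale, (8) and (15) limit the power that a quasi-stationary cloud can extract:

$$
P_{\rm SR}=C_{\rm eff}\frac{\mu_\sigma^2}{g^2},\qquad C_{\rm eff}=4\pi u(0)^2\,\tilde a\alpha^5<233\,\tilde a\alpha^5 .\tag{22}
$$

The quantity that plays the role of $C$ is thus a steep function of $\alpha$. Assume that the cloud returns to the ground-state branch after each collapse and that spin is extracted mainly during regrowth, as in the cycles of Ref. [3]. The spin loss time $\tau_{\rm NL}=\mu J_{\rm BH}/P_{\rm SR}$ then obeys

$$
\tau_{\rm NL}\gtrsim3\times10^{14}\,{\rm sec}\left(\frac{0.01}{\alpha}\right)^4\left(\frac{M_{\rm BH}}{M_\odot}\right)\left(\frac{10^{12}\,{\rm GeV}}{\mu_\sigma/g}\right)^2 .\tag{23}
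$$

## IV. Conclusions and Discussion

For $\alpha\ll1$, the growth of the dominant hidden photon mode ends through loss of equilibrium at the mass (3). The emission rate (4) is far too small to prevent this.

The critical mass can be compared with the simulations of Ref. [3], where it was noted that the peak energy varies more slowly than the expected $\alpha^{-4}$. The table gives the peak mass in units of $GM_{\rm BH}X_{\max}$.

| | Range from $\alpha=0.4$ to $0.3$ | Ratio of the two cases |
|---|---|---|
| Criterion $X=X_{\max}$: $\pi/\alpha^4$ | 123–388 | 3.2 |
| Eq. (3): $8.3/\alpha^2$ | 52–92 | 1.8 |
| Simulations [3] | about 50–80 | about 1.7 |

Both the size and the slope agree with (3). These values of $\alpha$ are not small, however, so the closeness may be partly accidental. The emission formula needs smaller $\alpha$ for a meaningful test.

The difference from earlier estimates is large at small $\alpha$. Reference [7] places string formation at $X=0.1X_{\max}$. The critical mass is $26\alpha^2$ times the corresponding hydrogenic cloud mass, a reduction by a factor of about 400 at $\alpha=0.01$. The energy of a string burst [4,5] is likewise reduced by a factor of order $\alpha^2$. On the other hand, spin constraints need not be relaxed on account of vector emission when (21) holds.

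Several questions remain. We have not shown that $n(\nu)$ has only one turning point, although (13) confines the curve to a 2.4% band and the barrier protects every state with $\beta\le3/2$. The neglect of other levels rests partly on power counting, and passage from growth to collapse was proved only for a uniform gain. The relativistic stage of the collapse, on which the assumption behind (23) depends, requires a separate study.

## Appendix A: Bounds on the nonlinear ground state

### 1. Central amplitude

Let $\beta\le2$ and $u_0=u(0)$. The function $f=ru$ obeys $-f''/2+(\nu-1/r-u^2)f=0$. Multiplying by $f'$ and integrating over $r$ gives

$$
2\pi u_0^2=\int\frac{u^2}{r^2}+\int\frac{u^4}{r}.\tag{A1}
$$

By the Cauchy–Schwarz inequality the first term is at least $(1-y)^2\beta^2n$, which is at least $n$ by (14). This is the lower bound in (15).

For the upper bound, (10)–(13) give

$$
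\int\frac{u^2}{r}\le\frac{8\pi}{3},\qquad\int u^4\le\frac{32\pi}{9}\frac{(b\eta)^2}{\beta}\le\frac{32\pi}{9}\frac{(\beta-1)^2}{\beta}\le\frac{16\pi}{9}.\tag{A2}
$$

Among functions with $0\le u\le u_0$, each term of (A1) is largest, at a fixed value of the corresponding integral in (A2), when $u=u_0$ on a centered ball and vanishes outside it. Hence

$$
\int\frac{u^2}{r^2}\le\frac{8\pi}{\sqrt3}u_0,\qquad\int\frac{u^4}{r}\le2\pi\left(\frac43\right)^{2/3}u_0^{4/3}.
$$

Thus $u_0\le4/\sqrt3+(4/3)^{2/3}u_0^{1/3}$, which implies $u_0<4.3$.

### 2. Energy barrier

Let $\beta\le3/2$. Take any field $\psi\,\vec e_+$ with the same $n$ as $u$ and with $\int|\nabla\psi|^2=4n$. The Coulomb inequality, (9) and (13) give

$$
\frac{\mathcal E[\psi]}{n}\ge2-2-\frac{\rho n}{2\pi}\ge-2.75\,\frac{\beta-1}{\beta^2}.
$$

By (11) and (14), $\mathcal E[u]/n\le\beta^2/6-2\beta/3+0.005$. Therefore

$$
\frac{\mathcal E[\psi]-\mathcal E[u]}{n}\ge\frac{2\beta}{3}-\frac{\beta^2}{6}-0.005-2.75\,\frac{\beta-1}{\beta^2}.
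$$

The right-hand side has derivative $(2-\beta)(1/3-2.75/\beta^3)<0$ and exceeds $0.008$ at $\beta=3/2$. A solution starting near $u$ can never reach $\int|\nabla\psi|^2=4n$, so it cannot collapse.

Now add small components $\psi_0\hat z+\psi_-\vec e_-$. Conservation of spin and particle number keeps $\int(|\psi_0|^2+2|\psi_-|^2)$ fixed. At bounded gradient norm, (9) makes these components small in $L^4$. Since $\vec\Psi\cdot\vec\Psi=2\psi\psi_-+\psi_0^2$, the additional term in $U$ is small and the barrier persists.

### 3. Pair scattering

Define $L_j=H+\nu-ju^2$. Linearizing (5) in the frame rotating as $e^{i\nu\tau}$ gives

$$
i\partial_\tau\psi_0=L_1\psi_0,\qquad i\partial_\tau\psi_-=L_2\psi_-,\qquad\partial_\tau\xi_1=L_1\xi_2,\qquad\partial_\tau\xi_2=-L_3\xi_1,
$$

where $\xi_1+i\xi_2$ is the perturbation along $\vec e_+$.

Since $L_1u=0$ and $u>0$, we have $L_1\ge0$. Minimality of $J$ gives $L_3\ge0$ on the subspace $\int u^3w=0$. Both $L_3$ and $L_2=L_3+u^2$ have negative expectation value in $u$. Each therefore has exactly one negative eigenvalue, which belongs to an $s$ wave. In particular, all modes with $\ell\ge1$ have real frequencies and nonnegative energy. The spherical modes along $\vec e_+$ are confined by the barrier.

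The negative eigenvalue $\omega_-$ of $L_2$ is the lowered state of Sec. III C. It has $J_z=-1$, while two cloud particles carry $J_z=2$. Its partner must have $J_z=3$, hence $\ell\ge2$, and a frequency $\omega'=-\omega_-$. We show that $\omega_-+\omega'>0$ for $\beta\le3/2$.

First, with $f=ru$,

$$
r^2u^2\le\int_0^\infty|ff'|\,dr\le\frac{n\beta}{4\pi}\le\frac12 .
$$

For $\ell\ge2$ this gives $\ell(\ell+1)/(2r^2)-3u^2\ge1/r^2$. Comparison with the hydrogen $p$ wave yields $L_j\ge\nu-1/8$ for $j=1,2,3$. Hence $\omega'\ge\nu-1/8$ for every polarization. For $\vec e_+$ we use here that $\omega'^2$ lies in the spectrum of $L_1^{1/2}L_3L_1^{1/2}$.

Second, let $\|w\|=1$ and $\|\nabla w\|=k$. The Cauchy–Schwarz inequality, (9) and (A2) give

$$
\langle w,L_2w\rangle\ge\nu+\frac{k^2}{2}-k-qk^{3/2},\qquad q\equiv1.354\,\frac{\beta-1}{\sqrt\beta}<0.553 .
$$

Using $k^{3/2}\le k^2/3+3k/4$ and minimizing over $k$,

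$$
\omega_-\ge\nu-\frac{(1+3q/4)^2}{2-4q/3}\ge\nu-\frac12-2.66\,\frac{\beta-1}{\sqrt\beta}.
$$

In the last step a convex function of $q$ was bounded by its chord. With (11) and (14),

$$
\omega_-+\omega'\ge\frac{\beta^2+2\beta}{3}-0.63-2.66\,\frac{\beta-1}{\sqrt\beta}.
$$

The right-hand side has derivative $(\beta+1)(2/3-1.33\beta^{-3/2})<0$ and exceeds $0.03$ at $\beta=3/2$. The channel is therefore closed.

## Appendix B: Third-harmonic emission

In this appendix $r$ is the Boyer–Lindquist radius and $G=\mu=1$, so that $M_{\rm BH}=\alpha$ and $a=\tilde a\alpha$. We write $\Delta=r^2-2\alpha r+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$.

### 1. Source of the radiation

The Proca equation on Kerr separates under the ansatz [22]

$$
W=(1+i\kappa h)^{-1}\nabla Z,\qquad Z=R(r)S(\theta)e^{im\varphi-i\omega t},
$$

where $h$ is the principal tensor and $\kappa$ is a separation constant. For $m=1$ and $\omega=1$, Dolan [23] found that the branch containing (1) has exactly $S=\sin\theta$ and $\kappa=-1/p$, with $p=1-a$. The radial equation, Eq. (11a) of Ref. [23], then reads

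$$
\Pi\left(\frac{\Delta R'}{\Pi}\right)'+\left[\frac{K^2}{\Delta}+1-\frac{2p^2}{\Pi}-\Pi\right]R=0,\qquad\Pi=r^2+p^2,\quad K=r^2-ap .\tag{B1}
$$

This marginally bound solution is sufficient. The actual cloud differs from it through $1-\omega=O(\alpha^2)$ and $X/X_{\max}=O(\alpha^2)$, both of which are uniform for $r\ll1/\alpha$. At order $\alpha^2$ they add a solution of the flat-space equation at $\omega=1$ with a constant source. Matching requires this solution to be regular at the origin and to grow at most as a power, so it is a polynomial in $\vec x$. Its contribution to (16) is also a polynomial, whose Fourier transform vanishes at nonzero momentum.

Since $h$ is antisymmetric, $W\cdot W=\nabla Z\cdot(1+\kappa^2h^2)^{-1}\nabla Z$. The matrix divides the radial block of the inverse metric by $q_r=\Pi/p^2$ and the angular block by $q_\theta=1-a^2\cos^2\theta/p^2$. Thus

$$
W\cdot W=\frac{e^{2i(\varphi-t)}}{\Sigma}\left[\frac{\sin^2\theta}{q_r}\left(\Delta R'^2+\frac{K^2R^2}{\Delta}\right)+\frac{R^2}{q_\theta}\left(\cos^2\theta-(1-a\sin^2\theta)^2\right)\right].
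$$

The second term in the square brackets equals $-p^2R^2\sin^2\theta$. Define $z(r)$ by $\Delta R'/R=r+\Pi\,(z-\alpha)$. Using the identity $r^2+K^2=(r^2+a^2)\Pi$, we obtain two exact relations,

$$
\Delta z'+2rz+\Pi\,(z-\alpha)^2=0,\qquad W\cdot W=-\frac{p^2R^2z'}{\Sigma}\sin^2\theta\;e^{2i(\varphi-t)} .\tag{B2}
$$

For $r\ll1$ we can set $\Pi=1$. The ingoing condition is $\Delta R'/R=-iK\simeq ia$ at the horizon. Direct substitution shows that the solution satisfying it is

$$
z=-\frac{\alpha^2}{r-\alpha+ia}.\tag{B3}
$$

For $\alpha\ll r\ll1/\alpha$ we have $|z|\ll\alpha$, and (B2) reduces to $(r^2z)'=-\alpha^2(1+r^2)$. Its solution is

$$
z=-\alpha^2\left(\frac1r+\frac r3\right)+\frac{z_0}{r^2},
$$

and matching to (B3) gives $z_0=O(\alpha^3)$. In this region $R\simeq r$, which is the normalization $\vec W\simeq\vec e\,e^{-it}$. Substitution in (B2) gives (17).

### 2. Emission rate

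At leading order the current (16) is purely spatial:

$$
\vec J=\frac{\alpha^2\mathcal A^3}{4X_{\max}}\left(\frac13-\frac1{r^2}\right)(\hat r\cdot\vec e)^2\,\vec e\;e^{-3it}.
$$

It has no term of lower order, so the gravitational distortion of the outgoing wave changes the amplitude only at order $\alpha^3$. The wave has $m=3$ and scales at least as $r^2$ near the center, so the region $r\sim\alpha$ contributes at order $\alpha^5$. We can therefore use plane waves with $\omega=3$ and $k=\sqrt8$.

The true source is cut off smoothly at $r\sim1/\alpha\gg1/k$, which defines the radial integrals in the Abel sense:

$$
\int_0^\infty j_2(x)\,dx=\frac\pi4,\qquad\int_0^\infty x^2j_2(x)\,dx=\frac{3\pi}{2}.
$$

Since $(\hat r\cdot\vec e)^2$ is a pure $\ell=2$ harmonic,

$$
\int e^{-i\vec k\cdot\vec x}\left(\frac13-\frac1{r^2}\right)(\hat r\cdot\vec e)^2=-4\pi\left(\frac{\pi}{2k^3}-\frac{\pi}{4k}\right)(\hat k\cdot\vec e)^2=\frac{6\pi^2}{k^3}(\hat k\cdot\vec e)^2 .
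$$

Summed over the three polarizations, the power from a spatial current with Fourier amplitude $\vec J_k$ is

$$
\frac{dP}{d\Omega}=\frac{\omega k}{32\pi^2}\left(|\vec J_k|^2+|\vec k\cdot\vec J_k|^2\right).
$$

We have $|\vec e|^2=2$ and $|\hat k\cdot\vec e|^2=\sin^2\theta$, and

$$
\int\sin^4\theta\,(2+8\sin^2\theta)\,d\Omega=\frac{1984\pi}{105}.
$$

Hence

$$
P_{\rm rad}=\frac{3k}{32\pi^2}\left(\frac{\alpha^2\mathcal A^3}{4X_{\max}}\right)^2\frac{36\pi^4}{k^6}\,\frac{1984\pi}{105}=\frac{279\pi^3}{8960\sqrt2}\,\frac{\alpha^4\mathcal A^6}{X_{\max}^2},
$$

which is (4). Only the central amplitude enters, so the formula also holds for the strongly deformed cloud. Higher harmonics carry further powers of $X/X_{\max}$.
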